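\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[Guessing without feedback]{Guessing without feedback after any number of riffle shuffles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60C05; Secondary 60B15}
\keywords{card shuffling, card guessing, Poisson summation}

\begin{abstract}
A deck of $n$ cards in known order is riffle shuffled $k$ times, and a
player guesses the card in each position without feedback. The best
strategy was known for fixed $k$, and for even $n$ when
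$k\ge 2\log_2 n+1$. We find it for every $k$, once $n$ exceeds an
absolute constant. For even $n$, the rule which is best at both
extremes fails from $\log_2 n-\log_2\log n+O(1)$ to $2\log_2 n+O(1)$
shuffles, and Poisson summation supplies the correction. We also
estimate the optimal score uniformly in $k$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This paper is about a guessing game for the Gilbert-Shannon-Reeds
shuffle. A deck starts in the order $1,2,\ldots,n$ and is shuffled $k$
times. A player names a card for each position, may name a card more
than once, and is told nothing until the end. Which guesses make the
expected number of correct answers largest?

Bayer and Diaconis \cite{BD} show that $k$ shuffles amount to a single
\emph{$a$-shuffle} with $a=2^k$. This may be described as follows. Give
the $n$ positions independent uniform labels from $\{0,\ldots,a-1\}$,
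sort the positions by label, breaking ties from the top down, and put
the cards $1,\ldots,n$ into the positions in this order. We allow any
integer $a\ge2$. Let $P(i,j)$ be the chance that card $i$ lands in
position $j$. A \emph{best guess} at position $j$ is a card $i$ which
maximizes $P(i,j)$, and the optimal score is
\[
  S(n,a)=\sum_{j=1}^n\max_i P(i,j).
\]
Reversing both the labels and the positions shows that
\begin{equation}\label{eqn:sym}
  P(n+1-i,n+1-j)=P(i,j).
\end{equation}
It is therefore enough to describe a strategy on the \emph{top half}
$j\le(n+1)/2$, and to use its mirror image below. By the \emph{simple
rule} we mean guessing card $\lfloor j/a\rfloor+1$ at each position $j$
of the top half.

The problem goes back to Ciucu \cite{Ciucu}. He showed that the simple
rule is optimal for even $n$ and $k\ge2\log_2n+1$, where it names only
the cards $1$ and $n$. He also showed that it is not optimal for
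$k=c\log_2 n$ with $1<c<2$. Krityakierne and Thanatipanonda \cite{KT2}
have recently proved that it is optimal for fixed $k$ and $n$ large in
terms of $k$. We determine the best strategy for all $k$. Throughout,
\[
  t=n/a
\]
is the average number of positions having a given label.

\begin{theorem}\label{thm:main}
There are absolute constants $n_0$ and $C$ with the following property.
Let $n\ge n_0$, $a\ge2$ and $j\le(n+1)/2$, and put
$r=\lfloor j/a\rfloor+1$. Then one of the cards $r$ and $r+1$ is a best
guess at position $j$. Further, let $x_r$ be the largest real root of
\begin{equation}\label{eqn:root}
  \sum_{s=0}^{\infty}(x+st)^{r-1}(x+st-r)e^{-st}=0 .
\end{equation}
Card $r$ is the more likely of the two if $j<ax_r-C$, and card $r+1$ is
the more likely if $j>ax_r+C$.
\end{theorem}

Thus the player runs through the cards $1,2,3,\ldots$ in order, as in
the simple rule, but leaves card $r$ near position $ax_r$ instead of at
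$ar$. For example, $x_1=1-t/(e^t-1)$. At the boundedly many positions
near $ax_r$, one compares the two sums given by \eqref{eqn:mix} below.
We next find when the correction matters.

\begin{theorem}\label{thm:simple}
Let $\gamma=1-\frac12\log3=0.4506\ldots$. There are absolute constants
$n_0$ and $C$ such that the following holds for $n\ge n_0$. The simple
rule is optimal if $t\ge\gamma^{-1}\log n+C$, and also if $n$ is even
and $a\ge n^2/6+Cn$. It is not optimal if $t\le\gamma^{-1}\log n-C$ and
either $n$ is odd or $a\le n^2/6-Cn$.
\end{theorem}

\begin{theorem}\label{thm:score}
Uniformly in $n\ge1$ and $a\ge2$,
\[
  S(n,a)=2\sqrt{\frac{n}{\pi(a-1)}}+O(1).
\]
For $t\le T$ we have $S(n,a)=\cE(t)+O_T(t/n)$, where
\[
  \cE(t)=2\int_0^{t/2}\max_{r\ge0}\,\sum_{s=0}^{\infty}
  e^{-x-st}\frac{(x+st)^r}{r!}\,dx .
\]
If $t\le3$, then with $\epsilon=\frac t2\coth\frac t2-1$,
\[
  \cE(t)=1+\tanh\frac t4+\frac{e^\epsilon-1-\epsilon}{\sinh(t/2)} .
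\]
\end{theorem}

A uniformly random deck gives score $1$. The player's advantage shrinks
by a factor of about $\sqrt2$ with each shuffle until there have been
about $\log_2n$ of them. After that it is about $n/2^{k+2}$, and halves
with each shuffle.

\begin{table}[ht]
\caption{\label{tab:52}The approximations for $k$ shuffles of $52$ cards.}
\begin{tabular}{c|rrrrrr}
\hline
$k$ & 5 & 6 & 7 & 8 & 9 & 10\\ \hline
switch & 19.9 & 23.1 & 24.8 & 25.6 & 26.1 & 26.3\\
$\cE(t)$ & 1.412 & 1.204 & 1.102 & 1.051 & 1.025 & 1.013\\ \hline
\end{tabular}
\end{table}

\noindent\textit{Remarks on Table~\ref{tab:52}.}
The first row is $1+(n-1)x_1/t$, the form in which the switch from card
$1$ to card $2$ arises in \eqref{eqn:twocards}. After seven shuffles it
recommends card $1$ in positions $1$ to $24$ and card $2$ in positions
$25$ and $26$. From nine shuffles on, the switch has left the top half.
We have not computed $n_0$, so the table only illustrates the formulae.

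\medskip

Section~\ref{sec:single} gives exact formulae for the card in one
position. Section~\ref{sec:limit} solves a limiting version of the game
by a maximum principle. Theorem~\ref{thm:main} is proved for bounded $t$
in Section~\ref{sec:many} and for large $t$ in Section~\ref{sec:few}.
Section~\ref{sec:compare} proves the other two theorems and finds the
limit law of the number of correct guesses.

\subsection*{Literature review of card guessing}

Diaconis and Graham \cite{DG} study guessing under several kinds of
feedback. For riffle shuffles, the game in which each card is shown
after the guess appears in \cite{BD}, and Liu \cite{Liu} solves it for
one shuffle.

For the game without feedback, Ciucu \cite{Ciucu} diagonalizes the
matrix $P$, which gives control when $a$ is very large. The case of
fixed $k$ is discussed in \cite{KT1} and proved in \cite{KT2}, along
with the first formula of Theorem~\ref{thm:score} with an error
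$O_k(1)$. The method of \cite{KT2} is to separate the components of a
mixture and compare binomial peaks. Section~\ref{sec:few} follows that
plan, but has to allow the components to overlap. Moments of the number
of correct guesses are studied in \cite{KSTY}, and Kuba and Panholzer
\cite{KP} find its limit law for one shuffle. Clay \cite{Clay} and
Tripathi \cite{Tri} consider the same game for a shelf shuffler.

Our main tool comes from Assaf, Diaconis and Soundararajan \cite{ADS},
who study the separation distance for decks with repeated cards. They
use Poisson summation to replace a sum of $x^r(1-x)^s$ over an
arithmetic progression by a Beta integral. Here their estimate shows
that, for bounded $t$, only boundedly many cards at each end of the deck
are worth guessing. The same argument, applied to the difference of a
Beta and a Gamma density, then gives the chances of those cards. The
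errors are small enough that one approximation serves from $a$ of order
$n$ to $a=\infty$.

\subsection*{A note on uniformity}

We write
\[
  h=1/a,\qquad N=n-1,\qquad u=j-1,\qquad v=n-j,\qquad y=u/N .
\]
It suffices to prove our assertions along sequences with $n\to\infty$,
$t\to t_*\in[0,\infty]$ and $y\to y_*\in[0,\frac12]$, with constants
that may depend on the sequence. Indeed, if no absolute constants
worked, then counterexamples with $n_0$ and $C$ tending to infinity
would contain such a sequence. The notation $f\ll g$ means $f=O(g)$.

\section{The card in a single position}
\label{sec:single}

Put $p_j(r)=P(r+1,j)$, and let $p_j(r)=0$ unless $0\le r\le N$. Write
$\nabla q(r)=q(r)-q(r-1)$. If position $j$ has label $s$, then the
number of positions sorted ahead of it is a sum of independent binomials
\[
  \Bin(u,(s+1)h)+\Bin(v,sh).
\]
Let $f_s$ be the mass function of this sum. Its mean is
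$\mu_s=(u+sN)h$. We obtain the formula of \cite[Proposition 2.1]{ADS} in
the form
\begin{equation}\label{eqn:mix}
  a\,p_j(r)=\sum_{s=0}^{a-1}f_s(r).
\end{equation}
With $w=z-1$ and $\alpha_s=1+shw$, the generating function of $f_s$ is
$\alpha_{s+1}^u\alpha_s^v$.

\begin{proposition}\label{prop:step}
Let $j<n$. Let $q_s$ have generating function
$\alpha_{s+1}^u\alpha_s^{v-1}$, and let $p_j^-=h\sum_s q_s$ be the
analogue of $p_j$ for a deck of $n-1$ cards. Then
\begin{align}
  p_j(r)-p_{j+1}(r)&=h\,\nabla p_j^-(r),\label{eqn:step1}\\
  (1-h)p_j(r)+h\,p_j(r-1)-p_{j+1}(r)&=h^3\sum_{s=1}^{a-1}s\,\nabla^2q_s(r).
  \label{eqn:step2}
\end{align}
\end{proposition}

\begin{proof}
The operator $\nabla$ multiplies a generating function by $-w$. Multiply
the identities $\alpha_s-\alpha_{s+1}=-hw$ and
$\alpha_1\alpha_s-\alpha_{s+1}=sh^2w^2$ by
$h\,\alpha_{s+1}^u\alpha_s^{v-1}$, and sum over $s$.
\end{proof}

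We need some facts about a sum $X$ of independent Bernoulli variables,
with mass function $q$, mean $\mu$ and variance $\sigma^2$. Three are
standard; see \cite{Pitman}. The function $q$ is log-concave, and its
modes are within $1$ of $\mu$ (Darroch \cite{Darroch}). As
$\sigma\to\infty$, uniformly in $r$,
\begin{equation}\label{eqn:llt}
  \sqrt{2\pi}\,\sigma q(r)=e^{-(r-\mu)^2/2\sigma^2}+o(1).
\end{equation}
Finally, $\PP(X\le\mu-d)\le e^{-d^2/2\mu}$ for $d\ge0$. The last bound
also holds for a Poisson variable.

\begin{lemma}\label{lem:bern}
With $\rho=1+\sigma$ and absolute implied constants,
\[
  q(r)\ll\frac{\rho}{\rho^2+(r-\mu)^2},\qquad |\nabla^2q(r)|\ll\rho^{-3}.
\]
If $0\le r\le\mu/2$, then $\nabla^2q(r)\ge0$.
\end{lemma}

\begin{proof}
Let $X=\sum\xi_l$ with $\EE\xi_l=\theta_l$. For $|\phi|\le\pi$ we have
$|\EE e^{\ii\phi X}|\le\exp(-2\sigma^2\sin^2(\phi/2))$. The same holds,
up to a factor $e$, if one or two summands are removed. Fourier
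inversion gives $q(r)\ll\rho^{-1}$ and $|\nabla^2q(r)|\ll\rho^{-3}$.
Since
$\EE(\xi_l-\theta_l)e^{\ii\phi\xi_l}=\theta_l(1-\theta_l)(e^{\ii\phi}-1)$,
expanding the square gives
\[
  |\EE(X-\mu)^2e^{\ii\phi X}|\ll(\sigma^2+\sigma^4\phi^2)
  \exp(-2\sigma^2\sin^2(\phi/2)).
\]
Inverting, $(r-\mu)^2q(r)\ll\rho$. This proves the two bounds.

The last claim is clear for $r=0$. Let $1\le r\le\mu/2$, and let
$q^{(l)}$ be the mass function of $X-\xi_l$. Its mean is at least
$\mu-1\ge r$, so $q^{(l)}(r-2)\le q^{(l)}(r-1)$, and hence
$q(r-1)\le q^{(l)}(r-1)$. Therefore
\[
  rq(r)=\sum_l\theta_l\,q^{(l)}(r-1)\ge\mu\,q(r-1).
\]
So $q(r)\ge2q(r-1)$, which gives $\nabla^2q(r)\ge0$.
\end{proof}

For $s\ge1$ the mean of $q_s$ is at least $(u+N-1)h$. Thus
\eqref{eqn:step2} yields an exact inequality. We will use it near the
middle of the deck, where cards from the top and from the bottom are too
close to be separated by approximations.

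\begin{corollary}\label{cor:mono}
If $j<n$ and $0\le2r\le(u+N-1)h$, then
\[
  p_{j+1}(r)\le\max\{p_j(r),\,p_j(r-1)\}.
\]
\end{corollary}

\section{A limiting deck}
\label{sec:limit}

Fix $t>0$. For $r\ge0$ and $x\ge0$ put $\pi_r(x)=e^{-x}x^r/r!$ and
\[
  G_r(x)=\sum_{s=0}^\infty\pi_r(x+st),\qquad
  K_r(x)=e^x\bigl(G_r(x)-G_{r-1}(x)\bigr),
\]
with $G_{-1}=0$. We will see that $G_r(x)$ is the limit of $a\,p_j(r)$
when $j/a\to x$. On $[0,t]$ it is a Gamma density wrapped around a
circle of length $t$. In particular, it has average $1/t$ there, and
$G_r(0)=G_r(t)$ for $r\ge1$.

We have $K_0=1/(1-e^{-t})$. For $r\ge1$, the left side of
\eqref{eqn:root} is the polynomial $r!\,K_r(x)$, which is positive for
$x\ge r$. From $\pi_r'=\pi_{r-1}-\pi_r$ we get
\begin{equation}\label{eqn:ode}
  G_r'=-e^{-x}K_r\quad(r\ge0),\qquad K_r'=K_{r-1}\quad(r\ge1).
\end{equation}
Summing geometric series,
\begin{equation}\label{eqn:K1}
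  K_1(x)=\frac{x-x_1}{1-e^{-t}},\qquad
  x_1=1-\frac{t}{e^t-1}=\frac t2+1-\frac t2\coth\frac t2 .
\end{equation}
Thus $0<x_1<\min(1,t/2)$. The next lemma locates the later roots.

\begin{lemma}\label{lem:sign}
If $t\le3$, then $K_2(t/2)<0<K_2(t)$. If $t\ge3$ and $2\le r\le t/2+2$,
then $K_r(x)<0$ at $x=\min(r-1,t/2)$.
\end{lemma}

\begin{proof}
Summing the series shows that $K_2(t)$ has the sign of
$t\coth(t/2)-2>0$, and that $K_2(t/2)$ has the sign of
\[
  t(\cosh t+3)-4\sinh t=\sum_{l\ge1}\frac{(2l-3)\,t^{2l+1}}{(2l+1)!}.
\]
After division by $t^3$ this is increasing in $t$, and at $t=3$ it is
negative, since $3(\cosh3+3)<39.3$ and $4\sinh3>40$.

For the second claim put $\theta=r-1-x\in[0,1]$ and
$\gamma_s=s-\frac12\log(1+2s)$, so that $\gamma_1=\gamma$. The function
$(1+st/x)^x$ increases with $x$, and $x=t/2$ when $\theta>0$. Hence
\[
  \frac{r!\,K_r(x)}{x^{r-1}}\le-(1+\theta)
  +\sum_{s\ge1}(1+2s)^\theta(st-1-\theta)e^{-\gamma_st}.
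\]
Maximizing over $t$, the term $s=1$ is at most
\[
  \frac{e^{-1-\gamma}}{\gamma}(3e^{-\gamma})^\theta
  \le0.53\cdot2^\theta\le0.53(1+\theta).
\]
For $s\ge2$ we have $(1+2s)^\theta\le(s+\frac12)(1+\theta)$, and
$(st-1)e^{-\gamma_st}$ decreases for $t\ge3$. These terms therefore
contribute at most
\[
  \frac{1+\theta}{2}\sum_{s\ge2}(3s-1)(2s+1)^{5/2}e^{-3s}<0.43(1+\theta).
\]
Since $0.53+0.43<1$, the lemma follows.
\end{proof}

Put $x_0=0$ and $M(x)=\sup_rG_r(x)$. We now solve the limiting game.

\begin{proposition}\label{prop:limit}
There is an integer $L$ with $1\le L<t/2+1$, and with $L=1$ if $t\le3$,
such that
\[
  0=x_0<x_1<\cdots<x_L\le t/2<x_{L+1}<t .
\]
We have $x_r>r-1$ for $r\le L$, and $x_r<r$ for $1\le r\le L+1$. If
$0\le r\le L$ and $x_r\le x\le x_{r+1}$, then $M(x)=G_r(x)>1/t$. The only
other maximizing indices are $r-1$ at $x=x_r$ (when $r\ge1$) and $r+1$ at
$x=x_{r+1}$. Finally, $M$ is decreasing on $[0,t/2]$, and $M(x)<M(t/2)$
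for $t/2<x\le t$.
\end{proposition}

\begin{proof}
Any root of $K_r$ is less than $r$. If $t\le3$, then $K_2$ increases on
$[x_1,\infty)$, and Lemma~\ref{lem:sign} gives $t/2<x_2<t$. Let $t>3$,
and suppose that $r-2<x_{r-1}\le t/2$ for some $r\ge2$. By the lemma,
$x_r$ exists and $x_r>\min(r-1,t/2)\ge x_{r-1}$. If $x_r\le t/2$, then
$x_r>r-1$ and we may continue. The process stops at some $L<t/2+1$. The
integer $L+1$ is less than $t/2+2$, and so is at most $t$. This proves
the claims about the roots.

We next show that, for $1\le r\le L+1$, the maximum of $G_r$ on $[0,t]$
is attained only at $x_r$. The argument is a count of sign changes, of
the kind familiar from variation diminishing kernels. We claim that
there is $x_r'\in[0,x_r)$ such that $K_r$ is positive on $[0,x_r')$,
negative on $(x_r',x_r)$ and positive beyond $x_r$. For $r=1$ take
$x_1'=0$. For $r\ge2$ we have $K_r(0)=e^{-t}K_r(t)>0$. By
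\eqref{eqn:ode} and induction, $K_r$ increases up to $x_{r-1}'$,
decreases up to $x_{r-1}$, and then increases. It vanishes at
$x_r>x_{r-1}$, so it has exactly one other positive zero. This proves
the claim. By \eqref{eqn:ode}, $G_r$ decreases up to $x_r'$, increases up
to $x_r$, and then decreases. Since $G_r(0)=G_r(t)$, its maximum is at
$x_r$ alone.

Now $\pi_{r+1}=\pi_0*\pi_r$. So on the circle $G_{r+1}$ is the
convolution of the nonconstant function $G_r$ with a positive
probability density. Hence $\max_{[0,t]}G_r$ is strictly decreasing in
$r\ge0$, and it always exceeds $1/t$. For $x_r\le x\le x_{r+1}$ and
$r'>r$ we obtain
\[
  G_{r'}(x)\le\max_{[0,t]}G_{r+1}=G_{r+1}(x_{r+1})=G_r(x_{r+1})\le G_r(x),
\]
with equality throughout only if $r'=r+1$ and $x=x_{r+1}$. For $r'<r$ we
have $K_{r'+1}(x)>0$ unless $r'=r-1$ and $x=x_r$. This identifies the
maximizers and shows that $M(x)>1/t$.

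It follows that $M$ is strictly decreasing on $[0,x_{L+1}]$. For
$x_{L+1}\le x\le t$ we have $G_r(x)\le M(x_{L+1})$ for all $r$. Indeed,
$G_r$ is decreasing there if $r\le L$, and otherwise
$G_r(x)\le\max G_{L+1}=M(x_{L+1})$.
\end{proof}

We also need the behavior for small $t$. Let $B_1(y)=y-\frac12$ and
$B_2(y)=y^2-y+\frac16$. For $t\le1$ and $0\le y\le1$,
\begin{equation}\label{eqn:small}
\begin{aligned}
  G_0(ty)&=1/t-B_1(y)+\tfrac t2B_2(y)+O(t^2),\\
  G_1(ty)&=1/t-\tfrac t2B_2(y)+O(t^2),\\
  G_r(ty)&=1/t+O(t^2)\qquad(r\ge2).
\end{aligned}
\end{equation}
The first two follow from $G_0(x)=e^{-x}/(1-e^{-t})$ and
$G_1(x)=(x+1-x_1)G_0(x)$. The third follows from Poisson summation, which
gives
\[
  tG_r(ty)=\sum_{\ell\in\mathbb Z}
  \frac{e^{2\pi\ii\ell y}}{(1+2\pi\ii\ell/t)^{r+1}}\qquad(r\ge1).
\]

\section{Guessing after many shuffles}
\label{sec:many}

In this section $t$ is bounded. We use the estimate behind
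\cite[Proposition 4.3]{ADS} in the following form.

\begin{lemma}\label{lem:poisson}
Let $\varphi$ be continuous, piecewise smooth and exponentially decaying
on $\mathbb R$, and let $\varphi'$ have total variation $V$. Then for all
$x$,
\[
  \Bigl|\sum_{s\in\mathbb Z}\varphi(x+st)-\frac1t\int\varphi\Bigr|
  \le\frac{tV}{12}.
\]
\end{lemma}

\begin{proof}
By Poisson summation the sum equals
$t^{-1}\sum_\ell\widehat\varphi(\ell/t)e^{2\pi\ii\ell x/t}$. Two
integrations by parts give $|\widehat\varphi(\xi)|\le V/(2\pi\xi)^2$, and
$\sum_{\ell\ne0}\ell^{-2}=\pi^2/3$.
\end{proof}

\begin{proposition}\label{prop:approx}
Fix $T$ and $R\ge2$. For $t\le T$ and $1\le j\le n$,
\begin{align}
  a\,p_j(r)&=G_r(ty)+O_{T,R}(t/n)&&(0\le r\le R),\label{eqn:ends}\\
  a\,p_j(r)&\le\frac1t+\frac{t}{3(R-1)}+O_T(t/n)&&(R\le r\le N-R).
  \label{eqn:middle}
\end{align}
\end{proposition}

\begin{proof}
Put $\beta_r(\xi)=\binom Nr(\xi/n)^r(1-\xi/n)^{N-r}$ on $[0,n]$, and
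$\beta_r=0$ elsewhere. Then $\int\beta_r=1$.

We first replace $f_s$ by the binomial law with the same mean (compare
Ehm \cite{Ehm}). Its mass at $r$ is $\beta_r(t(s+y))$. The two laws agree
if $uv=0$. Otherwise put
\[
  A=1+(s+y+\lambda v/N)hw,\qquad B=1+(s+y-\lambda u/N)hw .
\]
As $\lambda$ goes from $0$ to $1$, the product $A^uB^v$ goes from the
generating function of the binomial to that of $f_s$, and
\[
  \frac{d}{d\lambda}A^uB^v=-\frac{uv}{N}h^2\lambda\,w^2A^{u-1}B^{v-1}.
\]
Here $A^{u-1}B^{v-1}$ belongs to a sum of Bernoulli variables with
variance at least $\frac12(N-2)h\min(s,a-1-s)$. By Lemma~\ref{lem:bern},
the total error in \eqref{eqn:mix} is
\[
  \ll Nh^2\sum_{s\ge0}(1+st)^{-3/2}\ll h(1+t).
\]
Since $h=t/n$, we have for every $r$
\[
  a\,p_j(r)=\sum_{s=0}^{a-1}\beta_r(ty+st)+O_T(t/n).
\]

Suppose that $2\le r\le N-2$. As computed in the proof of
\cite[Proposition 4.3]{ADS},
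\[
  \int_0^1\Bigl|\frac{d^2}{dx^2}\,x^r(1-x)^{N-r}\Bigr|\,dx\le
  \frac{r!\,(N-r)!}{(N-1)!}\Bigl(\frac2{r-1}+\frac2{N-r-1}\Bigr).
\]
For $R\le r\le N-R$ the variation of $\beta_r'$ is thus at most
$4/(R-1)$, and Lemma~\ref{lem:poisson} gives \eqref{eqn:middle}.

For $r\le R$ we may assume that $n$ is large, and we apply the lemma to
$\varphi=\beta_r-\pi_r$, extended by zero to $\xi<0$. This function is
continuous, even for $r=0$, and has integral zero. For fixed $c$ we have
$(1-\xi/n)_+^{n-c}=e^{-\xi}+O(n^{-1}e^{-3\xi/4})$ on $\xi\ge0$. Comparing
derivatives term by term gives $\varphi'(0+)\ll1/n$ and
$\varphi''(\xi)\ll n^{-1}e^{-\xi/2}$. So $V\ll1/n$, which proves
\eqref{eqn:ends}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} when $t_*<\infty$]
We first discard the cards from the middle of the deck. There is $c>0$
with $M(t/2)\ge1/t+ct$ along our sequence. This follows from
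Proposition~\ref{prop:limit} and continuity in $t$ if $t_*>0$, and from
$G_1(t/2)=1/t+t/24+O(t^2)$ if $t_*=0$. Fix $R>t_*/2+2$ with
$1/(3(R-1))<c/2$, and put
\[
  W_l=\max_{r\le R}p_l(r)\qquad(1\le l\le n).
\]
Since $y\le\frac12$, Propositions \ref{prop:limit} and \ref{prop:approx}
give
\begin{equation}\label{eqn:W}
  aW_j=M(ty)+O(t/n)\ge1/t+ct-O(t/n).
\end{equation}
Comparing with \eqref{eqn:middle} and using \eqref{eqn:sym}, we find that
$\max_rp_j(r)=\max(W_j,W_{j'})$, where $j'=n+1-j$.

We next show that $W_{j'}\le W_j$. There are four cases.

(i) Suppose that $t_*>0$ and $y_*<\frac12$. Then $aW_j\to M(t_*y_*)$,
while $\limsup aW_{j'}\le M(t_*(1-y_*))$, which is smaller by
Proposition~\ref{prop:limit}. Here and in the next two cases, $G_r$, $M$
and $L$ are taken at $t=t_*$.

(ii) Suppose that $t_*\ge2$ and $y_*=\frac12$. Let $j\le l<j'$, and let
$r$ attain $W_{l+1}$. For large $n$, uniformly in $l$, this $r$ maximizes
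$G_r(t_*/2)$, so $r\le L$. Now $2L<3t_*/2$. Indeed, $L=1$ if $t_*\le3$,
$L\le2$ if $t_*\le4$, and always $2L<t_*+2$. At position $l$ the bound
$(u+N-1)h$ of Corollary~\ref{cor:mono} tends to $3t_*/2$. So the
corollary gives $W_{l+1}\le W_l$.

(iii) Suppose that $0<t_*<2$ and $y_*=\frac12$. Then $G_r(t_*/2)$ is
maximized only at $r=1$, so $W_{j'}=p_{j'}(1)$. By \eqref{eqn:ends} for
$n-1$ cards, $\nabla p_l^-(1)>0$ for $j\le l<j'$. Hence
$p_{j'}(1)\le p_j(1)$ by \eqref{eqn:step1}.

(iv) Suppose that $t_*=0$. For $2\le r\le R$ and all $l$ we have
$a\,p_l(r)=1/t+o(t)$ by \eqref{eqn:small} and \eqref{eqn:ends}. So
$p_l(r)<W_j$ by \eqref{eqn:W}. Also $p_{j'}(0)\le p_j(0)$ by
\eqref{eqn:step1}. It remains to bound $p_{j'}(1)$. If $y_*<\frac12$,
then
\[
  a\,p_j(0)=1/t+\tfrac12-y_*+o(1)>1/t+O(t)=a\,p_{j'}(1).
\]
If $y_*=\frac12$, put $y_l=(l-1)/(n-2)$. For $j\le l<j'$ we have
\[
  a\,\nabla p_l^-(1)=B_1(y_l)+t/12+o(t).
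\]
The range of $l$ is symmetric under $l\mapsto n-l$, so the terms
$B_1(y_l)$ sum to zero. Summing \eqref{eqn:step1} over $l$ gives
$p_{j'}(1)\le p_j(1)$.

Thus an index $r\le R$ attaining $W_j$ maximizes $p_j$. If $t_*=0$, then
$r\in\{0,1\}$ and $\lfloor j/a\rfloor=0$. If $t_*>0$, then for large $n$
the index $r$ maximizes $G_r(t_*y_*)$ at $t=t_*$. Proposition
\ref{prop:limit} gives $r-1<t_*y_*<r+1$, and $j/a\to t_*y_*$. In either
case $r$ is $\lfloor j/a\rfloor$ or $\lfloor j/a\rfloor+1$. This is the
first assertion of the theorem.

Now put $r=\lfloor j/a\rfloor+1$. The second assertion concerns the sign
of
\begin{equation}\label{eqn:diff}
  a\,\nabla p_j(r)=e^{-ty}K_r(ty)+O(h).
\end{equation}
Note that $|ty-j/a|\le h$. For $r=1$ the assertion follows from
\eqref{eqn:K1}. For $r\ge2$ we have $t_*\ge2$ and $r-1\le t/2+h/2$. By
Lemma~\ref{lem:sign} the root $x_r$ exists and lies in $(r-1-h,r)$. The
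derivative $K_r'=K_{r-1}$ is positive on $[r-1,r]$, and so is bounded
below on a neighborhood of this interval. Hence \eqref{eqn:diff} has the
sign of $j/a-x_r$ once $|j/a-x_r|>Ch$.
\end{proof}

\section{Guessing after few shuffles}
\label{sec:few}

In this section $t\to\infty$. The means $\mu_s$ are spaced
$\tau=Nh=t-h$ apart. When $a$ is larger than $t$, the components of
\eqref{eqn:mix} overlap heavily. Even so, one of them is enough for our
purposes.

\begin{lemma}\label{lem:nearest}
Let $\mu_{s^*}$ be a mean nearest to $r$. Then
$a\,p_j(r)=f_{s^*}(r)+O(1/t)$.
\end{lemma}

\begin{proof}
Let $\sigma_s^2$ be the variance of $f_s$, and put $\rho_s=1+\sigma_s$
and $\rho=\rho_{s^*}$. If $|s-s^*|=d\ge1$, then $|r-\mu_s|\ge d\tau/2$.
Since $\theta(1-\theta)$ is $1$-Lipschitz on $[0,1]$, we also have
$|\sigma_s^2-\sigma_{s^*}^2|\le d\tau$, and so
$|\rho_s-\rho|\le\sqrt{d\tau}$. By Lemma~\ref{lem:bern},
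\[
  \sum_{s\ne s^*}f_s(r)\ll\sum_{d\ge1}
  \frac{\rho+\sqrt{d\tau}}{\rho^2+d^2\tau^2}\ll\frac1\tau .\qedhere
\]
\end{proof}

Let $Z_j$ be the set of $r\le uh+\tau/2$, for which we may take $s^*=0$.
Write $a\,p_j=f_0+E$, where $E=\sum_{s\ge1}f_s$. For $r\in Z_j$ and
$s\ge1$ we have $\mu_s-r\ge s\tau/2$ and $\mu_s\le2s\tau$. Therefore
\begin{equation}\label{eqn:tail}
  f_s(r)\le e^{-s\tau/16},\qquad E(r)\ll e^{-t/16}\qquad(r\in Z_j).
\end{equation}
In this section we put $W_j=\max_{r\in Z_j}p_j(r)$.

\begin{proposition}\label{prop:zone}
For large $t$ and every $j$, the maximum $W_j$ is attained at
$m=\lfloor j/a\rfloor$ or at $m+1$. If $u\le0.6N$, then $W_{j+1}\le W_j$.
\end{proposition}

\begin{proof}
For the binomial law $f_0$ and $1\le r\le j$,
\begin{equation}\label{eqn:ratio}
  \frac{f_0(r)}{f_0(r-1)}=\frac{j-r}{r(a-1)}.
\end{equation}
This is at least $1$ for $r\le m$, less than $1$ for $r>m$, and at most
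$1-1/r$ for $r\ge m+2$. Each $f_s$ with $s\ge1$ is nondecreasing up to
$m+1$, since its modes lie beyond this point. So $p_j(r)\le p_j(m)$ for
$r\le m$. The variance of $f_0$ is at most $t$, so $f_0(m)\gg t^{-1/2}$.
For $r\ge m+2$ it follows that
\[
  f_0(m)-f_0(r)\ge\frac{f_0(m)}{m+2}\gg t^{-3/2}.
\]
If also $r\in Z_j$, then $p_j(r)<p_j(m)$ by \eqref{eqn:tail}. This proves
the first claim.

It follows that $W_{j+1}$ is attained at some $r\le uh+2$. For
$u\le0.6N$ and large $t$ we have $2r\le(u+N-1)h$ and $r\in Z_j$.
Corollary~\ref{cor:mono} gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} when $t_*=\infty$]
We have
\[
  \sigma_0^2=uh(1-h),\qquad\sigma_{a-1}^2=vh(1-h),\qquad
  \sigma_s^2\ge Nh(1-h)\quad(0<s<a-1).
\]
The largest mass of $\Bin(u,h)$ does not increase with $u$, and
$u\le N/2$. So by \eqref{eqn:llt},
\[
  \max f_0\ge(1-o(1))\bigl(\pi\tau(1-h)\bigr)^{-1/2}.
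\]
Let $r$ maximize $p_j$. By Lemma~\ref{lem:nearest} and \eqref{eqn:llt},
either $s^*=0$, or else $s^*=a-1$ and $y_*=\frac12$. In the first case
$p_j(r)=W_j$. In the second, put $j'=n+1-j$. Then $N-r\in Z_{j'}$, and
\[
  p_j(r)=p_{j'}(N-r)\le W_{j'}\le W_j
\]
by \eqref{eqn:sym} and Proposition~\ref{prop:zone}. In both cases the
proposition gives the first assertion of the theorem.

Now put $x=j/a$ and $r=\lfloor x\rfloor+1$. By \eqref{eqn:ratio}, the
difference $\nabla p_j(r)$ has the sign of
\begin{equation}\label{eqn:Lambda}
  j-ra+\Lambda_j,\qquad\text{where}\quad
  \Lambda_j=r(a-1)\frac{\nabla E(r)}{f_0(r-1)}.
\end{equation}
In the same way, $K_r(x)$ has the sign of $x-r+\lambda(x)$, where
\[
  \lambda(x)=\frac{r}{\pi_{r-1}(x)}\sum_{s\ge1}(\pi_r-\pi_{r-1})(x+st)
  =\sum_{s\ge1}\Bigl(1+\frac{st}x\Bigr)^{r-1}(x+st-r)e^{-st}.
\]
On the interval $[r-1,r]$ we have $(1+st/x)^{r-1}\le(1+2s)^{t/2+1}$,
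because $r-1\le t/2+1$. Hence on this interval
\begin{equation}\label{eqn:lambda}
  0<\lambda\ll te^{-\gamma t},\qquad|\lambda'|\ll te^{-\gamma t}.
\end{equation}
So $x_r\in(r-1,r)$, and $x-r+\lambda(x)=(1+o(1))(x-x_r)$. The theorem
will follow once we show that
\begin{equation}\label{eqn:match}
  \Lambda_j=a\lambda(x)+o(1).
\end{equation}

If $t\ge20\log n$, then $\Lambda_j\ll nt^{1/2}e^{-t/16}=o(1)$ and
$a\lambda(x)\ll ne^{-\gamma t}=o(1)$. Suppose that $t<20\log n$. A sum of
Bernoulli variables with mean $\mu$ and parameters
$\theta_l\le\theta\le\frac12$ has mass at $b$ equal to
\[
  \prod_l(1-\theta_l)\cdot
  e_b\Bigl(\frac{\theta_1}{1-\theta_1},\frac{\theta_2}{1-\theta_2},\ldots\Bigr)
  =\pi_b(\mu)\bigl(1+O(\mu\theta+b\theta+b^2\theta/\mu)\bigr),
\]
provided that the error term is small. Here $e_b$ is the elementary
symmetric function, and the last error term is absent if $b=0$. We apply
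this with $\theta=(s+1)h$ and $\mu=\mu_s=x+st-(s+1)h$. For
$1\le s\le n^{1/4}$ and $b\in\{r-1,r\}$, and also for $s=0$ and $b=r-1$,
it gives
\[
  f_s(b)=\pi_b(x+st)\bigl(1+O((s+1)^2t^2/n)\bigr).
\]
For $s\ge1$, both $f_s(b)$ and $\pi_b(x+st)$ are at most
$e^{-s\tau/16}$, so the terms with $s>n^{1/4}$ are negligible. Since
$\pi_{r-1}(x)\gg t^{-1/2}$ and $a\le n$, we get
$\Lambda_j=a\lambda(x)+O(t^4e^{-t/16})$. This proves \eqref{eqn:match}.
\end{proof}

\begin{remark}\label{rmk:close}
Since $f_0(m+1)\le f_0(m)$, the bound \eqref{eqn:tail} shows that the
simple rule loses only $O(te^{-t/16})$ in expected score. So for large
$t$ it is nearly optimal even in the range where it is not optimal.
\end{remark}

\section{Comparing strategies and counting correct guesses}
\label{sec:compare}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
By Theorem~\ref{thm:main}, the simple rule is optimal exactly when
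$\nabla p_j(\lfloor j/a\rfloor+1)\le0$ for all $j$ in the top half.

Suppose that $t\to\infty$. In \eqref{eqn:Lambda} we have $j-ra\le-1$. By
\eqref{eqn:lambda} and \eqref{eqn:match},
$\Lambda_j\le O(ne^{-\gamma t})+o(1)$. This is less than $1$ if
$t\ge\gamma^{-1}\log n+C$ with $C$ large, and then the rule is optimal.
In the other direction take $r=\lfloor t/2\rfloor$ and $j=ra-1$. The
first term of $\lambda$ gives
\[
  a\lambda(j/a)\ge a\,3^{t/2-2}(t-1)e^{-t}\gg ne^{-\gamma t}.
\]
If $t\le\gamma^{-1}\log n-C$ with $C$ large, then $\Lambda_j>1$ and the
rule fails at position $j$.

Suppose that $0<t_*<\infty$, and take $j=\min(a-1,\lfloor n/2\rfloor)$.
Since $x_1<\min(1,t/2)$ at $t=t_*$, we have $j-ax_1\to\infty$. So card
$2$ is more likely than card $1$, and the rule fails.

Finally suppose that $t\to0$. By \eqref{eqn:K1} and \eqref{eqn:diff},
$\nabla p_j(1)$ has the sign of
\begin{equation}\label{eqn:twocards}
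  y-\frac{x_1}t+O\Bigl(\frac tn\Bigr)
  =y-\frac12+\frac t{12}+O\Bigl(t^3+\frac tn\Bigr).
\end{equation}
For odd $n$ this is positive at the middle position, where $y=\frac12$.
For even $n$, the largest value of $y$ in the top half is
$\frac12-\frac1{2N}$. The rule is then optimal or not according as
$t(1+O(t^2+1/n))$ is less or greater than $6/N$. The change occurs at
$a=n^2/6+O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:score}]
For bounded $t$, we showed in Section~\ref{sec:many} that
$a\max_rp_j(r)=M(ty)+O(t/n)$ on the top half. The function $M$ is
decreasing on $[0,t/2]$, and
\[
  M(0)-M(t/2)\le\frac1{1-e^{-t}}-\frac1t<1 .
\]
Comparing the sum over $j$ with an integral gives
$S(n,a)=\cE(t)+O(t/n)$. In particular the first formula of the theorem
holds for bounded $t$. If $t\le3$, then $M=G_0$ on $[0,x_1]$ and $M=G_1$
on $[x_1,t/2]$. Also $x_1=t/2-\epsilon$. Integrating,
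\[
  \cE(t)=\frac{2}{1-e^{-t}}
  \Bigl(1+e^{-x_1}-e^{-t/2}(2+\epsilon)\Bigr),
\]
which is the stated expression.

For $t\to\infty$, Section~\ref{sec:few} gives
$a\max_rp_j(r)=f_0(m)+O(e^{-t/16})$ on the top half. The positions with
$u<a$ contribute $O(1)$ to the score. For $u\ge a$, Stirling's formula
gives
\[
  f_0(m)=\bigl(2\pi uh(1-h)\bigr)^{-1/2}+O\bigl((uh)^{-3/2}\bigr).
\]
Hence
\[
  S(n,a)=2h\sum_{a\le u\le N/2}\bigl(2\pi uh(1-h)\bigr)^{-1/2}+O(1)
  =2\sqrt{\frac n{\pi(a-1)}}+O(1).\qedhere
\]
\end{proof}

We end with the distribution of the number of correct guesses. For one
shuffle this is due to Kuba and Panholzer \cite{KP}. The proof is the
moment calculation of Darling and Kac \cite{DK}.

\begin{proposition}
Let $X$ be the number of correct guesses made by the simple rule. If
$n/a\to\infty$, then $X\sqrt{2(a-1)/n}$ converges in law to the sum of
the absolute values of two independent standard normal variables.
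\end{proposition}

\begin{proof}
Extend the labels to an infinite sequence, and let $T_1<T_2<\cdots$ be
the positions with label $0$. Let $A_r$ be the event
$ra\le T_{r+1}<(r+1)a$, and let $X^+$ count the events $A_r$ with
$1\le r<\lfloor t/2\rfloor$ which occur. By \eqref{eqn:tail}, the
expected number of correct guesses in the top half at positions with a
nonzero label is $o(1)$. So the number of correct guesses in the top half
differs from $X^+$ by $O(1)$ in mean. The mirror image of $X^+$ depends
on a disjoint set of labels, and is an independent copy of $X^+$.

Condition on any value of $T_{r+1}$ allowed by $A_r$. The chance of
$A_{r+d}$ is a sum of $a$ terms of the form
$h\,\PP(\Bin(da+O(a),h)=d-1)$. By \eqref{eqn:llt}, it is asymptotic to
$(2\pi d(1-h))^{-1/2}$ as $d\to\infty$, uniformly in $a$. The same holds
for $\PP(A_d)$. By the Markov property, for each fixed $b$,
\begin{align*}
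  \EE(X^+)^b&\sim\frac{b!}{(2\pi(1-h))^{b/2}}
  \sum_{d_1+\cdots+d_b<t/2}(d_1\cdots d_b)^{-1/2}\\
  &\sim\frac{b!}{2^{b/2}\,\Gamma(1+b/2)}\Bigl(\frac n{2(a-1)}\Bigr)^{b/2}.
\end{align*}
The first factor is the $b$th absolute moment of a standard normal
variable, and these moments determine the law.
\end{proof}

\end{document}
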